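\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tout}[1]{\T^{\mathrm{out}}_{#1}}
\newcommand{\Tin}[1]{\T^{\mathrm{in}}_{#1}}
\newcommand{\rev}[1]{\overleftarrow{#1}}
\DeclareMathOperator{\LA}{LA}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}

\title{Maximal degree subposets of $\nu$-Tamari lattices for arbitrary $\nu$}
\author{Claude}
\date{Autonomous unpublished manuscript}

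\begin{document}

\begin{abstract}
We determine, for every lattice path $\nu$, the subposets of the $\nu$-Tamari lattice formed by the elements of maximal out-degree and by the elements of maximal in-degree. Dermenjian did this for the $m$-Tamari lattices. Once boundary paths may take west steps, the first subposet is always the product of a Tamari order and the dual of a greedy order, and the second is the product of a greedy order and the dual of a Tamari order. We deduce their sizes and decide exactly when they are lattices. The proof rests on an isomorphism, valid in every alt $\nu$-Tamari lattice, between the paths which can go down in a prescribed set of rows and a partially greedy order.
\end{abstract}

\maketitle

\section{Introduction}

The paths lying weakly above a fixed path $\nu$ of north ($N$) and east ($E$) steps carry a lattice structure $\T_\nu$, the $\nu$-Tamari lattice of Pr\'eville-Ratelle and Viennot \cite{PRV}. The choice $\nu=(NE)^n$ gives Tamari's lattice \cite{Tam}, and $\nu=(NE^m)^n$ gives the $m$-Tamari lattice of Bergeron and Pr\'eville-Ratelle \cite{BPR}. Dermenjian \cite{Der} proved that the elements of maximal out-degree in the $m$-Tamari lattice form a copy of the $(m-1)$-Tamari lattice, and that those of maximal in-degree form a copy of a greedy order on $(m-1)$-Dyck paths. The intervals of these greedy orders have since been counted by Bousquet-M\'elou and Chapoton \cite{BMC} and, for ordinary Dyck paths, put in bijection with bipartite maps by Biane and Fang \cite{BF}. For general $\nu$, Dermenjian found that the in-degree subposet need not even have the same size as $\T_{\nu'}$ for any $\nu'$ weakly above $\nu$, and asked why this happens. To our knowledge the two subposets have not been described for general $\nu$.

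In this article we describe both of them for every $\nu$. Cut $\nu=\alpha\beta$ at a point where the number of east steps taken minus the number of north steps taken is smallest. Our main result, Theorem~\ref{thm:main}, says that the out-degree and in-degree subposets are
\[
\Tout{\nu}\cong \G(\rev{\alpha}^{\,-})^*\times\T(\beta^-)
\qquad\text{and}\qquad
\Tin{\nu}\cong \T(\rev{\alpha}^{\,-})^*\times\G(\beta^-).
\]
Here $\T$ and $\G$ are the Tamari and greedy orders, the star denotes the dual, the arrow denotes reflection of a path, and the minus sign denotes removal of a staircase. Removing a staircase can create west steps, so we extend both orders to such boundaries. For $m$-Dyck paths the first factors are single points, no west steps occur, and we recover Dermenjian's two isomorphisms.

The orders we need are defined in Section~\ref{sec:orders}. We work with area vectors, adapting the coordinates which Chau, Daugherty, Grate, Haiman, Mart\'inez Mori and Pun \cite{Stable} introduced for their stable Tamari lattice. In Section~\ref{sec:subposets} we describe the paths which can go up, or down, in every row of a given set. That section is not restricted to maximal degree, and it covers all the alt $\nu$-Tamari lattices of Ceballos and Chenevi\`ere \cite{CC}. In Section~\ref{sec:iso} we prove the main theorem, count the elements of the two subposets, and characterise the paths $\nu$ for which they are lattices.

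\section{Tamari orders}\label{sec:orders}

We first recall the orders on paths and then place them in a larger family of orders on integer vectors. We write $[n]=\{1,\dots,n\}$ and $\N=\{0,1,\dots\}$, and $\one_B$ is the indicator vector of $B\subseteq[n]$. Every vector $x\in\Z^n$ is given an extra entry $x_0=0$, which is ignored when we call $x$ increasing or decreasing. An unadorned $\le$ between vectors is componentwise. When $n=0$, all the posets below have one element.

\subsection{The \texorpdfstring{$\nu$}{nu}-Tamari and \texorpdfstring{$\nu$}{nu}-greedy orders}

A \emph{path} is a word in $N$ and $E$, drawn from the origin. If a path $D$ has $n$ north steps, its \emph{left area vector} $\LA(D)=(x_1,\dots,x_n)$ records the number of east steps before each north step. We call $i\in[n]$ a \emph{valley} of $D$, or of $x$, if $x_i>x_{i-1}$.

Fix a path $\nu$ and let $\lambda=\LA(\nu)$. A \emph{$\nu$-Dyck path} is a path weakly above $\nu$ with the same endpoints. These paths correspond to the vectors $x\le\lambda$ with $0\le x_1\le\dots\le x_n$. The \emph{right area vector} of such a path is $\lambda-x$.

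The \emph{horizontal distance} of a point of a $\nu$-Dyck path is the number of east steps one can take from it without crossing $\nu$. Let $r_i$ be the point where the $i$-th north step starts. Among the later points with the same horizontal distance as $r_i$, the first is the \emph{touch point} $t_i$. The first which is followed by an east step or ends the path is the \emph{hit point} $h_i$. The \emph{$\nu$-Tamari lattice} $\T_\nu$ is generated by the following upward moves: for a valley $i$, exchange the east step before $r_i$ with the subpath from $r_i$ to $t_i$. Using $h_i$ in place of $t_i$ gives the \emph{$\nu$-greedy order} $\G_\nu$ of \cite{Der}.

The \emph{out-degree} of an element of a poset is its number of upper covers, and its \emph{in-degree} is its number of lower covers. We write $\Tout{\nu}$ and $\Tin{\nu}$ for the subposets of $\T_\nu$ induced on the elements of largest out-degree and of largest in-degree.

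Let $\rev{\nu}$ be the word obtained by reversing $\nu$ and exchanging $N$ with $E$, and let $P^*$ be the dual of a poset $P$. We will use the following result.

\begin{theorem}[{\cite[Theorems 1 and 2]{PRV}}]\label{thm:dual}
For every path $\nu$, the poset $\T_\nu$ is a lattice and $\T_\nu\cong(\T_{\rev{\nu}})^*$.
\end{theorem}

In particular,
\begin{equation}\label{eq:dual}
\Tin{\nu}\cong\bigl(\Tout{\rev{\nu}}\bigr)^*
\qquad\text{and}\qquad
\Tout{\nu}\cong\bigl(\Tin{\rev{\nu}}\bigr)^*.
\end{equation}

\subsection{Partially greedy orders}

Fix $S\subseteq[n]$ and put $\varepsilon=\one_S$. For $a\in\Z^n$ and $1\le i<j\le n$, we say that $i$ \emph{supports} $j$ in $a$ if
\[
a_j-a_i\ge 1-\varepsilon_j .
\]
In other words, either $a_j>a_i$, or $a_j=a_i$ and $j\in S$. The negation reads $a_i-a_j\ge\varepsilon_j$. Adding inequalities shows that ``supports'' and ``does not support'' are both transitive along increasing sequences of indices.

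The \emph{block} $B_i(a)$ is the longest interval $[i,e]\subseteq[n]$ such that $i$ supports each of $i+1,\dots,e$. The \emph{parent} $\pi_a(j)$ is the largest index which supports $j$, or $0$ if there is none. We set
\[
\tau_i(a)=a+\one_{B_i(a)}.
\]

\begin{example}
Let $a=(1,2,1,0)$. For $S=\emptyset$ the parents are $0,1,0,0$ and $\tau_1(a)=(2,3,1,0)$. For $S=\{3\}$ the parents are $0,1,1,0$ and $\tau_1(a)=(2,3,2,0)$.
\end{example}

By a \emph{plane forest} we mean a plane forest on $[n]$ labelled in preorder. Equivalently, each $j$ has a parent $\pi(j)<j$, where $\pi(j)=0$ means that $j$ is a root, and each $i$ together with its descendants forms an interval $B_i$. Indices with the same parent are \emph{siblings}; in particular the roots are siblings. If $i$ has a next sibling, then that sibling is $1+\max B_i$. Otherwise either $\max B_i=n$, or $1+\max B_i$ is the next sibling of a proper ancestor of $i$.

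\begin{lemma}\label{lem:forest}
The map $\pi_a$ defines a plane forest $F_S(a)$ whose intervals $B_i$ are the blocks $B_i(a)$. A plane forest with parent map $\pi$ is equal to $F_S(a)$ if and only if
\begin{equation}\label{eq:local}
\begin{aligned}
a_j-a_{\pi(j)}&\ge1-\varepsilon_j &&\text{for every non-root } j,\\
a_i-a_j&\ge\varepsilon_j &&\text{for all consecutive siblings } i<j.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $k=\pi_a(j)\ne0$ and $k<i<j$. Since $k$ supports $j$ and $i$ does not, $k$ supports $i$. Hence $j\in B_k(a)$. By transitivity, $j\in B_i(a)$ implies $B_j(a)\subseteq B_i(a)$. So $B_i(a)$ contains every descendant of $i$. Conversely, if $j\in B_i(a)$ and $j\neq i$, then $i\le\pi_a(j)<j$, and $j$ is a descendant of $i$ by induction on $j$.

The forest $F_S(a)$ satisfies \eqref{eq:local} by definition. Now suppose that a plane forest satisfies \eqref{eq:local}, and fix $j$. By transitivity, no earlier sibling $i$ of $j$ supports $j$. No descendant of such an $i$ supports $j$ either, because $i$ supports its descendants. This accounts for every index strictly between $\pi(j)$ and $j$. As $\pi(j)$ is $0$ or supports $j$, we get $\pi(j)=\pi_a(j)$.
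\end{proof}

For $a,b\in\Z^n$ let
\[
m_j(a,b)=(b-a)_j-(b-a)_{\pi_a(j)},
\]
and write $a\le_S b$ if $m_j(a,b)\ge0$ for all $j\in[n]$. By Lemma~\ref{lem:forest}, this holds if and only if
\begin{equation}\label{eq:order}
a\le b\qquad\text{and}\qquad (b-a)_j\ge(b-a)_i\quad\text{whenever } j\in B_i(a).
\end{equation}
We call $\le_S$ the \emph{$S$-greedy order}.

On $\N^n$, with the indices read backwards, $\le_\emptyset$ is the stable Tamari order. In that case the forest and the coordinates $m_j$ are those of \cite{Stable}. The device in part (4) below, of moving at the first place where two paths differ, is used for Dyck paths in \cite{BFP,Der}; compare also the canonical chains of \cite{BF}.

\begin{lemma}\label{lem:order}
The relation $\le_S$ is a partial order with the following properties.
\begin{enumerate}
\item If $a\le_S b$, then $B_i(a)\subseteq B_i(b)$ for all $i$.
\item If $a\le_S b\le_S c$, then $m_j(a,b)\le m_j(a,c)$ for all $j$.
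\item We have $m_i(a,\tau_i(a))=1$. For $j\ne i$ we have $m_j(a,\tau_i(a))=0$ and $m_j(\tau_i(a),b)=m_j(a,b)$ for all $b$.
\item If $a<_S b$ and $i$ is the first index with $a_i\ne b_i$, then $\tau_i(a)\le_S b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\in B_i(a)$, condition \eqref{eq:order} gives $b_j-b_i\ge a_j-a_i$. This proves (1). For (2), let $k=\pi_a(j)$. Then $m_j(a,c)-m_j(a,b)=(c-b)_j-(c-b)_k$, which is non-negative because $k=0$ or $j\in B_k(b)$. Transitivity of $\le_S$ follows from (2), and antisymmetry from \eqref{eq:order}.

For (3), put $B=B_i(a)$. We have $\pi_a(i)\notin B$, while an index $j\ne i$ lies in $B$ if and only if $\pi_a(j)$ does. This gives the values of $m_j(a,\tau_i(a))$. The last claim follows once we know that each $j\ne i$ has the same parent in $a$ and in $\tau_i(a)$. If $j\in B$, the entries in positions $\pi_a(j),\dots,j$ all increase by one. If $j\notin B$, the entries in positions $\pi_a(j)$ and $j$ are unchanged, and those between them do not decrease. In both cases the parent is unchanged.

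In the situation of (4) we have $m_i(\tau_i(a),b)=b_i-a_i-1\ge0$. The other coordinates are non-negative by (3).
\end{proof}

\subsection{Boundaries with west steps}

For $u,w\in\Z^n$, let $\PP_S(u,w)$ be the finite set
\[
\{a\in\Z^n : a\ge u \text{ and } 0\le w_1-a_1\le w_2-a_2\le\dots\le w_n-a_n\}
\]
ordered by $\le_S$. We think of $w-a$ as the left area vector of a path.

\begin{proposition}\label{prop:covers}
The upper covers of $a$ in $\PP_S(u,w)$ are the vectors $\tau_i(a)$, where $i$ is a valley of $w-a$.
\end{proposition}

\begin{proof}
Let $x=w-a$. Subtracting one on an interval starting at $i$ preserves the inequalities $0\le x_1\le\dots\le x_n$ if and only if $x_i>x_{i-1}$. So $\tau_i(a)$ lies in the poset exactly when $i$ is a valley.

Let $a<_Sb$ in the poset, let $y=w-b$, and let $i$ be the first index with $a_i\ne b_i$. Then $x_i>y_i\ge y_{i-1}=x_{i-1}$. So $i$ is a valley, and $a<_S\tau_i(a)\le_Sb$ by Lemma~\ref{lem:order}. Finally, parts (2) and (3) of that lemma show that the vectors $\tau_i(a)$ are pairwise incomparable.
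\end{proof}

For $\mu\in\N^n$, not necessarily increasing, we define
\[
\T(\mu)=\PP_\emptyset(0,\mu)\qquad\text{and}\qquad\G(\mu)=\PP_{[n]}(0,\mu).
\]
The elements are the paths lying weakly to the left of a boundary whose $i$-th north step has abscissa $\mu_i$. This boundary steps west wherever $\mu$ decreases.

These definitions extend the usual ones. Along a $\nu$-Dyck path with right area vector $a$, the horizontal distance drops by one at each east step, never drops at a north step, and equals $a_k$ at $r_k$. Hence the subpath from $r_i$ to $t_i$ contains exactly the north steps $i,\dots,e$, where $e$ is maximal with $a_{i+1},\dots,a_e>a_i$. The same holds for $h_i$ with $\ge$ in place of $>$. Proposition~\ref{prop:covers} therefore identifies
\[
\T_\nu=\T(\LA(\nu))\qquad\text{and}\qquad\G_\nu=\G(\LA(\nu)).
\]

\begin{example}\label{ex:west}
For $\mu=(1,2,1)$ there are four vectors $a$, which we write as $010$, $110$, $120$ and $121$. Both posets contain the covers $110\lessdot120\lessdot121$. The one remaining cover is $010\lessdot120$ in $\T(\mu)$ and $010\lessdot121$ in $\G(\mu)$.

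If there are exactly four $\nu$-Dyck paths, then the region above $\nu$ is a row or a column of three boxes. In that case $\T_\nu$ is a chain, and $\G_\nu$ is a chain or has three minimal elements. So west steps give new posets.
\end{example}

The alt $\nu$-Tamari lattices of \cite{CC} also belong to this family. To define one, choose integers $\delta_i$ between $0$ and the number of east steps directly after the $i$-th north step of $\nu$. Let the \emph{altitude} along a $\nu$-Dyck path start at $0$, rise by $\delta_i$ at the $i$-th north step, and fall by one at each east step. The moves are those of $\T_\nu$, with altitude in place of horizontal distance. If $w_i=\delta_1+\dots+\delta_{i-1}$, then $r_i$ has altitude $w_i-x_i$. The argument above identifies this lattice with $\PP_\emptyset(w-\lambda,w)$.

We call $(u,w)$ \emph{admissible} if $u$ is weakly decreasing, $w$ is weakly increasing and $u\le w$. The pair $(0,\lambda)$ is admissible, and so is each of the pairs $(w-\lambda,w)$ just described.

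\subsection{Going down}

Let $(u,w)$ be admissible and $a\in\PP_\emptyset(u,w)$. Let $\Out(a)$ be the set of valleys of $w-a$. Let $\In(a)$ be the set of $i$ such that $a=\tau_i(c)$ for some $c\in\PP_\emptyset(u,w)$.

For any $a\in\Z^n$, we call $i$ \emph{sharp} in $a$ if its block $[i,e]$ in $F_\emptyset(a)$ satisfies $e=n$ or $a_{e+1}<a_i$. In $\T_\nu$ this means that $t_i=h_i$, and in that case the next lemma is in \cite{Der}.

\begin{lemma}\label{lem:down}
We have $i\in\In(a)$ if and only if $i$ is sharp in $a$ and $a_i>u_i$. The in-degree of $a$ is $|\In(a)|$ and its out-degree is $|\Out(a)|$.
\end{lemma}

\begin{proof}
Let $B=B_i(a)=[i,e]$. Applying $\tau_i$ does not change the $i$-th block, so the only possible solution of $\tau_i(c)=a$ is $c=a-\one_B$. It is a solution exactly when $B_i(c)=B$, that is, when $i$ is sharp.

Suppose that $i$ is sharp and let $x=w-a$. If $e<n$, then $a_{e+1}<a_i\le a_e$ and $w_{e+1}\ge w_e$, so $x_{e+1}>x_e$. Thus $w-c=x+\one_B$ is weakly increasing. For $k\in B$ we have $a_k\ge a_i$ and $u_k\le u_i$, so $c\ge u$ if and only if $a_i>u_i$. The claims about degrees now follow from Proposition~\ref{prop:covers}.
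\end{proof}

\section{Two subposets with prescribed rows}\label{sec:subposets}

Throughout this section $(u,w)$ is admissible and $S$ is an arbitrary subset of $[n]$. We study the elements of $\PP_\emptyset(u,w)$ which can go up, or down, in every row of $S$. As before $\varepsilon=\one_S$, and we let $\rho_S$ be the staircase vector with entries
\[
(\rho_S)_j=|S\cap[j]|.
\]

\subsection{Out-degree}

In our coordinates this case needs no change of variables.

\begin{proposition}\label{prop:out}
The subposet $\{a\in\PP_\emptyset(u,w): S\subseteq\Out(a)\}$ is equal to $\PP_\emptyset(u,w-\rho_S)$.
\end{proposition}

\begin{proof}
With $x=w-a$, both sets are defined by $a\ge u$ and $x_j-x_{j-1}\ge\varepsilon_j$ for all $j\in[n]$. Both are ordered by $\le_\emptyset$.
\end{proof}

\subsection{In-degree}

Let $H_S$ be the set of $a\in\Z^n$ in which every element of $S$ is sharp. For $a\in H_S$ define
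\[
\phi(a)=a-\sum_{s\in S}\one_{B_s(a)},
\]
where the blocks are those of $F_\emptyset(a)$. For $m$-Dyck paths and $S=\{2,\dots,n\}$, this is the bijection of \cite{Der} written in right area vectors.

\begin{theorem}\label{thm:in}
The map $\phi$ restricts to a poset isomorphism
\[
\{a\in\PP_\emptyset(u,w): S\subseteq\In(a)\}\longrightarrow\PP_S(u,w-\rho_S).
\]
\end{theorem}

We prove this in three steps. The first two do not involve $u$ or $w$.

\begin{lemma}\label{lem:bij}
The map $\phi\colon H_S\to\Z^n$ is a bijection, and $F_S(\phi(a))=F_\emptyset(a)$.
\end{lemma}

\begin{proof}
Fix a plane forest $F$ with parent map $\pi$ and intervals $B_i$, and suppose that $F_\emptyset(a)=F$. An index $i$ with next sibling $j$ is sharp if and only if $a_i>a_j$. An index $i$ with no next sibling is always sharp. Indeed, if $e=\max B_i<n$, then $e+1$ is the next sibling of a proper ancestor $k$ of $i$, and $a_{e+1}\le a_k<a_i$. By Lemma~\ref{lem:forest}, the vectors $a\in H_S$ with $F_\emptyset(a)=F$ are therefore the solutions of
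\begin{equation}\label{eq:sharp}
\begin{aligned}
a_j-a_{\pi(j)}&\ge1 &&\text{for every non-root } j,\\
a_i-a_j&\ge\varepsilon_i &&\text{for all consecutive siblings } i<j.
\end{aligned}
\end{equation}

Let $d=\sum_{s\in S}\one_{B_s}$. Then $d_j-d_{\pi(j)}=\varepsilon_j$ for all $j$, and so $d_i-d_j=\varepsilon_i-\varepsilon_j$ for siblings $i$ and $j$. Hence $a$ satisfies \eqref{eq:sharp} if and only if $a-d$ satisfies \eqref{eq:local}. So $\phi$ maps $\{a\in H_S:F_\emptyset(a)=F\}$ bijectively onto $\{c\in\Z^n:F_S(c)=F\}$. As $F$ varies, these sets partition $H_S$ and $\Z^n$.
\end{proof}

\begin{lemma}\label{lem:iso}
For $a,a'\in H_S$ we have $a\le_\emptyset a'$ if and only if $\phi(a)\le_S\phi(a')$.
\end{lemma}

\begin{proof}
Write $c=\phi(a)=a-d$ and $c'=\phi(a')=a'-d'$. Let $F$ be the common forest of $a$ and $c$, with parents $\pi$ and intervals $B_i$. Define $F'$, $\pi'$ and $B'_i$ in the same way from $a'$ and $c'$. By Lemma~\ref{lem:order}(1), either of the two relations in the statement implies that $B_i\subseteq B'_i$ for all $i$. So we may assume that ancestors in $F$ remain ancestors in $F'$. We regard $0$ as an ancestor of every index. Fix $j\in[n]$ and let $i=\pi(j)$.

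Suppose that $c\le_Sc'$. As $i$ is a proper ancestor of $j$ in $F'$, we have $d'_j-d'_i\ge\varepsilon_j=d_j-d_i$. Adding this to $c'_j-c'_i\ge c_j-c_i$ gives $a'_j-a'_i\ge a_j-a_i$. Hence $a\le_\emptyset a'$.

Conversely, suppose that $a\le_\emptyset a'$. Let $k$ be the index with $\pi'(k)=i$ and $j\in B'_k$. Since $i<k\le j$, the index $k$ is a descendant of $i$ in $F$, so $\pi(k)\ge i$. Since $\pi(k)$ is a proper ancestor of $k$ in $F'$, we also have $\pi(k)\le\pi'(k)=i$. Thus $\pi(k)=i$.

Now $k$ is $j$ or an earlier sibling of $j$ in $F$, which gives $c_k\ge c_j$. From $j\in B'_k$ we get $c'_j\ge c'_k$. Therefore
\[
c'_j-c'_i\;\ge\; c'_k-c'_i\;=\;a'_k-a'_i-\varepsilon_k\;\ge\; a_k-a_i-\varepsilon_k\;=\;c_k-c_i\;\ge\; c_j-c_i .
\]
Hence $c\le_Sc'$.
\end{proof}

\begin{lemma}\label{lem:bounds}
Let $a\in H_S$ and $c=\phi(a)$. Put $x=w-a$ and $y=w-\rho_S-c$.
\begin{enumerate}
\item We have $a\ge u+\varepsilon$ if and only if $c\ge u$.
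\item We have $0\le x_1\le\dots\le x_n$ if and only if $0\le y_1\le\dots\le y_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the common forest of $a$ and $c$. If $j$ is a proper descendant of a root $k$, then $a_j\ge a_k+1$, $c_j\ge c_k$ and $u_j\le u_k$. So each inequality in (1) holds everywhere once it holds at the roots. At a root $k$ we have $c_k=a_k-\varepsilon_k$, which proves (1).

For (2), the definition of $\phi$ gives
\[
x_j-y_j=|\{s\in S:\max B_s<j\}|.
\]
This is zero for $j=1$ and weakly increasing in $j$. So the condition on $y$ implies the condition on $x$. Now assume the condition on $x$, and let $1\le j<n$. If $\pi(j+1)=j$, then no block ends at $j$, and $y_{j+1}-y_j=x_{j+1}-x_j\ge0$. Otherwise $j$ does not support $j+1$ in $c$, and
\[
y_{j+1}-y_j=(w_{j+1}-w_j)+(c_j-c_{j+1}-\varepsilon_{j+1})\ge0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:in}]
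By Lemma~\ref{lem:down}, the domain consists of the $a\in H_S$ such that $a\ge u+\varepsilon$ and $w-a$ is non-negative and weakly increasing. By Lemmas~\ref{lem:bij} and~\ref{lem:bounds}, $\phi$ maps this set bijectively onto $\PP_S(u,w-\rho_S)$. It is an isomorphism by Lemma~\ref{lem:iso}.
\end{proof}

\begin{example}
Let $\nu=EENEENN$, so that $\lambda=(2,4,4)$, and let $S=[3]$. The elements of $\T_\nu$ with in-degree $3$ have right area vectors $132$, $231$, $241$ and $243$. The map $\phi$ sends them to the elements $010$, $110$, $120$ and $121$ of the poset $\G(1,2,1)$ from Example~\ref{ex:west}. The cover $120\lessdot121$ comes from the chain $241\lessdot242\lessdot243$ of $\T_\nu$, whose middle element has in-degree $2$.
\end{example}

\section{Isomorphisms}\label{sec:iso}

We now turn to maximal degree. We first treat the paths for which every row can be used at once, and then reduce an arbitrary path to two of these.

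\subsection{Wide paths}

Call a path \emph{wide} if each of its prefixes has at least as many east steps as north steps. With $\rho=(1,2,\dots,n)$, a path $\nu$ is wide exactly when the vector
\[
\nu^-=\LA(\nu)-\rho
\]
lies in $\N^n$. The corresponding boundary has one east step fewer than $\nu$ directly before each north step. In particular it has a west step for each factor $NN$ of $\nu$.

\begin{proposition}\label{prop:wide}
Let $\nu$ be wide with $n$ north steps, and let $(u,w)$ be admissible with $w-u=\LA(\nu)$. The maximal out-degree and the maximal in-degree in $\PP_\emptyset(u,w)$ are both $n$. The elements attaining them form subposets isomorphic to $\PP_\emptyset(u,w-\rho)$ and $\PP_{[n]}(u,w-\rho)$ respectively. In particular,
\[
\Tout{\nu}\cong\T(\nu^-)\qquad\text{and}\qquad\Tin{\nu}\cong\G(\nu^-).
\]
\end{proposition}

\begin{proof}
No degree exceeds $n$. Proposition~\ref{prop:out} and Theorem~\ref{thm:in} with $S=[n]$ describe the elements of degree $n$. The two resulting posets are non-empty, since $w-\rho\ge u$ shows that they contain $w-\rho$.
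\end{proof}

This applies to every alt $\nu$-Tamari lattice of a wide path. A similar shrinking of $\nu$, by two east steps per row, is used by M\"uller \cite{Mul} to count top-dimensional spheres in the canonical join complexes of alt $\nu$-Tamari lattices.

\subsection{Arbitrary \texorpdfstring{$\nu$}{nu}}

A \emph{cut} of $\nu$ is a factorisation $\nu=\alpha\beta$ in which $\rev{\alpha}$ and $\beta$ are both wide. Either factor may be empty. Define the \emph{excess} of a word to be its number of east steps minus its number of north steps. Then $\alpha\beta$ is a cut exactly when $\alpha$ has the smallest excess among the prefixes of $\nu$. So every path has a cut.

\begin{proposition}\label{prop:cut}
Let $\nu=\alpha\beta$ be a cut, where $\alpha$ has $q$ east steps and $\beta$ has $r$ north steps. The maximal out-degree and the maximal in-degree in $\T_\nu$ are both $q+r$, and
\[
\Tout{\nu}\cong\Tout{\alpha}\times\Tout{\beta},\qquad
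\Tin{\nu}\cong\Tin{\alpha}\times\Tin{\beta}.
\]
\end{proposition}

\begin{proof}
We begin with the out-degree. By Proposition~\ref{prop:wide} we may assume that $\alpha$ is non-empty. Let $p$ be its number of north steps. Since $\rev{\alpha}$ is wide, $\alpha$ ends with a north step, and so $\lambda_p=q$.

Let $D$ be a $\nu$-Dyck path with left area vector $x$. It has at most $x_p\le q$ valleys in $[p]$, and at most $r$ other valleys. Its out-degree is therefore at most $q+r$. Equality forces $x_p=q$. So equality holds if and only if $D=D_1D_2$, where $D_1$ is an $\alpha$-Dyck path with $q$ valleys and $D_2$ is a $\beta$-Dyck path with $r$ valleys. Such paths exist because $\rev{\alpha}$ and $\beta$ are wide: take $D_1=N^{p-q}(EN)^q$, and let $D_2$ be $(EN)^r$ followed by east steps. No $\alpha$-Dyck path has more than $q$ valleys, and no $\beta$-Dyck path has more than $r$. Thus concatenation is a bijection $\Tout{\alpha}\times\Tout{\beta}\to\Tout{\nu}$, and it concatenates right area vectors.

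To compare the orders we use the fact that $\le_\emptyset$ splits at a zero coordinate, as noted in \cite{Stable}. Let $a,b\in\Tout{\nu}$, so that $a_p=b_p=0$. For $j\le p$, the number $m_j(a,b)$ depends only on the first $p$ entries. Now let $j>p$. No index supports $p$ in $a$, so no block starting before $p$ contains $j$. Hence $\pi_a(j)>p$ or $\pi_a(j)\in\{0,p\}$. In the second case $(b-a)_{\pi_a(j)}=0$, and $j$ becomes a root when the first $p$ entries are deleted. In both cases this deletion leaves $m_j(a,b)$ unchanged. So the bijection is a poset isomorphism.

For the in-degree, note that $\rev{\nu}=\rev{\beta}\,\rev{\alpha}$ is also a cut, in which $\rev{\beta}$ has $r$ east steps and $\rev{\alpha}$ has $q$ north steps. By Theorem~\ref{thm:dual} the maximal in-degree is $q+r$, and \eqref{eq:dual} gives
\[
\Tin{\nu}\cong\bigl(\Tout{\rev{\nu}}\bigr)^*
\cong\bigl(\Tout{\rev{\beta}}\bigr)^*\times\bigl(\Tout{\rev{\alpha}}\bigr)^*
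\cong\Tin{\beta}\times\Tin{\alpha}. \qedhere
\]
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $\nu$ be any path and let $\nu=\alpha\beta$ be a cut. Then
\[
\Tout{\nu}\cong \G(\rev{\alpha}^{\,-})^*\times\T(\beta^-)
\qquad\text{and}\qquad
\Tin{\nu}\cong \T(\rev{\alpha}^{\,-})^*\times\G(\beta^-).
\]
\end{theorem}

\begin{proof}
Proposition~\ref{prop:wide} gives $\Tout{\beta}\cong\T(\beta^-)$ and $\Tin{\beta}\cong\G(\beta^-)$. Applied to $\rev{\alpha}$ and combined with \eqref{eq:dual}, it gives $\Tout{\alpha}\cong\G(\rev{\alpha}^{\,-})^*$ and $\Tin{\alpha}\cong\T(\rev{\alpha}^{\,-})^*$. Proposition~\ref{prop:cut} completes the proof.
\end{proof}

\begin{example}
Let $\nu(n,k)$ be the lowest path weakly above the segment from $(0,0)$ to $(k,n)$. Its left area vector has entries $\lfloor (i-1)k/n\rfloor$. If $k\ge n$, there is a cut with $\alpha=N$, so the first factors are points. The entries of $\beta^-$ are $\lfloor i(k-n)/n\rfloor$ for $1\le i<n$. An initial north step of the boundary affects neither order, and so
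\[
\Tout{\nu(n,k)}\cong\T_{\nu(n,k-n)}\qquad\text{and}\qquad\Tin{\nu(n,k)}\cong\G_{\nu(n,k-n)}.
\]
The isomorphisms of \cite{Der} are the case $k=mn$.
\end{example}

\begin{example}\label{ex:both}
Let $\alpha=EENNENN$ and $\beta=\rev{\alpha}=EENEENN$. Then $\Tout{\alpha\beta}\cong\G(1,2,1)^*\times\T(1,2,1)$. By Example~\ref{ex:west}, this poset has $16$ elements, of which two are minimal and two are maximal.
\end{example}

We next count elements. For $\mu\in\N^n$, let $\ell=\ell(\mu)$ be given by $\ell_i=\min(\mu_i,\dots,\mu_n)$. This is the largest weakly increasing vector below $\mu$. By Kreweras' determinant formula \cite{Kre}, the number of vectors $x\le\ell$ with $0\le x_1\le\dots\le x_n$ is
\[
K(\mu)=\det\left[\binom{\ell_i+1}{j-i+1}\right]_{i,j\in[n]}.
\]

\begin{corollary}\label{cor:count}
For any cut $\nu=\alpha\beta$, the posets $\Tout{\nu}$ and $\Tin{\nu}$ both have $K(\rev{\alpha}^{\,-})\,K(\beta^-)$ elements. They also have the same number of cover relations.
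\end{corollary}

\begin{proof}
The posets $\T(\mu)$ and $\G(\mu)$ have the same $K(\mu)$ elements. By Proposition~\ref{prop:covers}, each element has the same number of upper covers in both. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The equality $|\Tin{\nu}|=|\Tout{\nu}|$ was conjectured in \cite{Der}. Taken alone, it already follows from \eqref{eq:dual}, since $D\mapsto\rev{D}$ preserves the number of valleys.

The product shows where the exceptional paths found in \cite{Der} come from. If the first factor is a point, then $|\Tin{\nu}|=|\T_{\nu'}|$ for the $\nu$-Dyck path $\nu'$ with left area vector $(0,\dots,0,\ell(\beta^-))$. By reflection, such a $\nu'$ also exists if the second factor is a point. So every exception has two non-trivial factors. The two exceptions displayed in \cite{Der} have the cuts $ENNN\cdot EENE$ and $NENN\cdot EEEN$. For each of them, both subposets are the product of a two-element chain and a three-element chain.
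\end{remark}

\subsection{Lattice properties}

Example~\ref{ex:both} shows that the subposets can fail to be semilattices of either kind. We finish by deciding when this happens, starting with the factors.

\begin{proposition}\label{prop:join}
Every non-empty poset $\PP_S(u,w)$ is a join-semilattice, and its M\"obius function takes values in $\{-1,0,1\}$.
\end{proposition}

\begin{proof}
Let $X$ be a non-empty subset. Define $b_1,\dots,b_n$ in turn by
\[
b_j=\max_{a\in X}\bigl(b_{\pi_a(j)}+a_j-a_{\pi_a(j)}\bigr).
\]
Then $a\le_Sb$ for all $a\in X$, and in particular $b\ge u$. Fix $j$, choose $a\in X$ attaining the maximum, and put $k=\pi_a(j)$. Then $m_j(a,b)=0$. By \eqref{eq:order}, $(b-a)_i\ge(b-a)_k=(b-a)_j$ for $k\le i<j$. In other words,
\[
b_j-b_i\le a_j-a_i\quad\text{for } k\le i<j,\text{ with equality for } i=k.
\]
Taking $i=j-1$ gives $(w-b)_j-(w-b)_{j-1}\ge(w-a)_j-(w-a)_{j-1}\ge0$. The displayed relations also show that $\pi_b(j)=k$. Any upper bound $c$ of $X$ satisfies $c_j-c_k\ge a_j-a_k=b_j-b_k$, that is, $m_j(b,c)\ge0$. As $j$ was arbitrary, $b$ lies in the poset and is the join of $X$.

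Now fix $a$, let $I$ be a non-empty set of valleys of $w-a$, and let $b$ be the join of $\{\tau_i(a):i\in I\}$. For every $j$, the construction gives $m_j(\tau_i(a),b)=0$ for some $i\in I$. By Lemma~\ref{lem:order}, it follows that $m_j(a,b)=0$ for $j\notin I$, while $m_j(a,b)\ge1$ for $j\in I$. So different sets of upper covers of $a$ have different joins.

Each interval $[a,c]$ with $a\neq c$ is a lattice. By Rota's crosscut theorem \cite{Rota}, its M\"obius number is the sum of $(-1)^{|I|}$ over the sets $I$ of atoms with join $c$. This sum has at most one term.
\end{proof}

For the stable Tamari order, the lattice property and the M\"obius function are in \cite{Stable}. For ordinary Dyck paths, compare Chapoton's dexter semilattices \cite{Cha}, which are expected in \cite{BMC} to be dual to the greedy orders.

\begin{lemma}\label{lem:bottom}
Suppose that all entries of $\mu$ are positive.
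\begin{enumerate}
\item $\T(\mu)$ has a least element if and only if there are no $1\le i<j<n$ with $\mu_i<\mu_{i+1}$ and $\mu_j>\mu_{j+1}$.
\item $\G(\mu)$ has a least element if and only if $\mu$ is strictly decreasing.
\end{enumerate}
Whenever one of these posets has a least element, it is isomorphic to $\T(\ell(\mu))$.
\end{lemma}

\begin{proof}
Let $\ell=\ell(\mu)$. The componentwise smallest element of either poset is $g=\mu-\ell$, so only $g$ can be a least element. If every index is a root of $F_S(g)$, then $g$ is a least element. If $\pi_g(j)=k\ne0$, then $b=\mu-(0,\dots,0,\ell_j,\dots,\ell_n)$ lies in the poset and $m_j(g,b)=-\ell_k<0$. So $\T(\mu)$ has a least element exactly when $g$ is weakly decreasing, and $\G(\mu)$ has one exactly when $g$ is strictly decreasing.

Note that $g_n=0$. Moreover $g_i>0$ implies $\ell_i=\ell_{i+1}$, so that
\begin{equation}\label{eq:g}
g_i>0\quad\Longrightarrow\quad\mu_{i+1}-\mu_i=g_{i+1}-g_i .
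\end{equation}

Suppose that $g$ is weakly decreasing and $\mu_j>\mu_{j+1}$. For $i<j$ we have $g_i\ge g_j>0$, and \eqref{eq:g} gives $\mu_{i+1}\le\mu_i$. Conversely, the condition in (1) means that $\mu_1\ge\dots\ge\mu_k\le\dots\le\mu_n$ for some $k$. Then $g=(\mu_1-\mu_k,\dots,\mu_{k-1}-\mu_k,0,\dots,0)$ is weakly decreasing. In this case, for weakly increasing $x$, the vectors $\mu-x$ and $\ell-x$ have the same blocks for $S=\emptyset$. Indeed, the blocks starting before $k$ are singletons, and the two vectors agree from position $k$ onwards. So $\T(\mu)\cong\T(\ell)$ by Proposition~\ref{prop:covers}.

If $g$ is strictly decreasing, then so is $\mu$, by \eqref{eq:g}. If $\mu$ is strictly decreasing, then $\ell$ is constant and $g$ is strictly decreasing. In this case all blocks of elements of $\G(\mu)$ and of $\T(\ell)$ are singletons, so these posets are isomorphic.
\end{proof}

\begin{theorem}\label{thm:lattice}
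For every path $\nu$, all intervals of $\Tout{\nu}$ and $\Tin{\nu}$ are lattices, and the M\"obius functions of both posets take values in $\{-1,0,1\}$. Write $\nu=\alpha\gamma\beta$, where $\alpha$ is the shortest and $\alpha\gamma$ the longest prefix of smallest excess.
\begin{enumerate}
\item $\Tout{\nu}$ is a join-semilattice if and only if the east steps of $\alpha$ are consecutive. It is a meet-semilattice if and only if no factor $NEE$ of $\beta$ is followed later in $\beta$ by a factor $NN$.
\item $\Tin{\nu}$ is a meet-semilattice if and only if the north steps of $\beta$ are consecutive. It is a join-semilattice if and only if no factor $EE$ of $\alpha$ is followed later in $\alpha$ by a factor $NNE$.
\end{enumerate}
Whenever one of the two subposets is a lattice, it is isomorphic to $\T_{\nu_1}\times\T_{\nu_2}$ for some paths $\nu_1$ and $\nu_2$.
\end{theorem}

\begin{proof}
The first sentence follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:join}, since both properties pass to duals and products.

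The factorisations $\alpha\cdot\gamma\beta$ and $\gamma\cdot\beta$ are cuts. The path $\gamma$ is wide with excess zero, so $\gamma^-$ is empty or has last entry $0$. Thus $\Tout{\gamma}$ and $\Tin{\gamma}$ are points. By Proposition~\ref{prop:cut}, the formulas of Theorem~\ref{thm:main} hold for the present $\alpha$ and $\beta$. Every non-empty prefix of $\rev{\alpha}$ or of $\beta$ has positive excess, so all entries of $\rev{\alpha}^{\,-}$ and $\beta^-$ are positive.

A product of non-empty posets is a meet-semilattice exactly when both factors are. A finite join-semilattice is a meet-semilattice exactly when it has a least element. So by Proposition~\ref{prop:join}, $\Tout{\nu}$ is a meet-semilattice if and only if $\T(\beta^-)$ has a least element, and $\Tin{\nu}$ is one if and only if $\G(\beta^-)$ has a least element.

Now $\beta^-_{i+1}-\beta^-_i$ is one less than the number of east steps between the $i$-th and $(i+1)$-th north steps of $\beta$. It is positive when the $i$-th north step begins a factor $NEE$, negative when it begins a factor $NN$, and zero otherwise. Lemma~\ref{lem:bottom} gives the two conditions on $\beta$. Applying them to $\rev{\nu}$ and using \eqref{eq:dual} gives the two conditions on $\alpha$.

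The last claim follows from Lemma~\ref{lem:bottom} and Theorem~\ref{thm:dual}, because $\ell(\mu)$ is always the left area vector of a path.
\end{proof}

We end with two questions. For alt $\nu$-Tamari lattices, we have determined the maximal degree subposets when $\nu$ is wide, but our passage to arbitrary $\nu$ uses Theorem~\ref{thm:dual}. What are these subposets for the remaining paths? On $m$-Dyck paths, the orders $\le_S$ run from the Tamari order to the greedy order as $S$ grows. Is there a formula for their numbers of intervals which contains those of \cite{BFP} and \cite{BMC}?

\begin{thebibliography}{99}

\bibitem{BPR} F.~Bergeron and L.-F.~Pr\'eville-Ratelle, \emph{Higher trivariate diagonal harmonics via generalized Tamari posets}, J. Comb. 3 (2012), 317--341.

\bibitem{BF} P.~Biane and W.~Fang, \emph{Decomposition of greedy Tamari intervals and bipartite planar maps}, arXiv:2607.01206 (2026).

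\bibitem{BMC} M.~Bousquet-M\'elou and F.~Chapoton, \emph{Intervals in the greedy Tamari posets}, Comb. Theory 4 (2024); arXiv:2303.18077.

\bibitem{BFP} M.~Bousquet-M\'elou, \'E.~Fusy and L.-F.~Pr\'eville-Ratelle, \emph{The number of intervals in the $m$-Tamari lattices}, Electron. J. Combin. 18(2) (2011), P31.

\bibitem{CC} C.~Ceballos and C.~Chenevi\`ere, \emph{On linear intervals in the alt $\nu$-Tamari lattices}, Comb. Theory 4 (2024).

\bibitem{Cha} F.~Chapoton, \emph{Some properties of a new partial order on Dyck paths}, Algebr. Comb. 3 (2020), 433--463.

\bibitem{Stable} H.~Chau, S.~Daugherty, S.~Grate, M.~Haiman, J.~C.~Mart\'inez Mori and A.~Pun, \emph{The stable Tamari lattice}, arXiv:2610.39257 (2026).

\bibitem{Der} A.~Dermenjian, \emph{Maximal degree subposets of $\nu$-Tamari lattices}, Electron. J. Combin. 30(2) (2023), P2.43; arXiv:2208.11417.

\bibitem{Kre} G.~Kreweras, \emph{Sur une classe de probl\`emes de d\'enombrement li\'es au treillis des partitions des entiers}, Cahiers du B.U.R.O. 6 (1965).

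\bibitem{Mul} M.~M\"uller, \emph{A combinatorial model for the canonical join complex of alt $\nu$-Tamari lattices}, arXiv:2605.13770 (2026).

\bibitem{PRV} L.-F.~Pr\'eville-Ratelle and X.~Viennot, \emph{An extension of Tamari lattices}, arXiv:1406.3787; published as \emph{The enumeration of generalized Tamari intervals}, Trans. Amer. Math. Soc. 369 (2017), 5219--5239.

\bibitem{Rota} G.-C.~Rota, \emph{On the foundations of combinatorial theory I. Theory of M\"obius functions}, Z. Wahrscheinlichkeitstheorie Verw. Gebiete 2 (1964), 340--368.

\bibitem{Tam} D.~Tamari, \emph{The algebra of bracketings and their enumeration}, Nieuw Arch. Wisk. (3) 10 (1962), 131--146.

\end{thebibliography}

\end{document}
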